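\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lem}[thm]{\indent\sc Lemma}
\newtheorem{prop}[thm]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\indent\sc Definition}
\newtheorem*{rem}{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\qs}{\sim_{\mathrm{QS}}}
\newcommand{\ard}{\dim_\mathrm{ARC}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{\uppercase{A direct proof of Sasaya's theorems on spectral dimension and Ahlfors regular conformal dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

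\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 60J10; Secondary 30L10.}
\footnotetext{\textit{Key words and phrases}. Spectral dimension, conformal dimension, quasisymmetry, doubling measure, cutoff function.}}

\begin{abstract}
Sasaya proved that $\ard\le d_s<2$ for graphs whose volume and resistance obey power laws, and constructed a graph with $d_s<\ard<2$. Here $d_s$ is the spectral dimension and $\ard$ is the Ahlfors regular conformal dimension. We give elementary, self-contained proofs of both results. The theory of partitions and critical exponents is replaced by one short construction, in which a Markov chain turns cutoff functions of small variation into an Ahlfors regular metric. We also correct a misprint in the definition of the example.
\end{abstract}

\section{Introduction}
The purpose of this paper is to compare, by elementary means, two dimensions of an infinite graph. One comes from quasisymmetric geometry and the other from the random walk. We start with the geometric one. Balls are open: $B(x,r)=B_d(x,r)=\{y\mid d(x,y)<r\}$.

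\begin{defi}[Quasisymmetry, \cite{TV}]
Two metrics $d,\delta$ on a set $X$ are \emph{quasisymmetric}, written $d\qs\delta$, if some homeomorphism $\theta$ of $[0,\infty)$ satisfies
$\delta(x,y)/\delta(x,z)\le\theta\bigl(d(x,y)/d(x,z)\bigr)$ whenever $x\ne z$.
\end{defi}
This is an equivalence relation. The definition gives, for $x\neq y$ and $\lambda>0$,
\begin{equation}\label{balls}
B_\delta\bigl(x,\delta(x,y)/\theta(1/\lambda)\bigr)\subset B_d\bigl(x,\lambda d(x,y)\bigr)\subset B_\delta\bigl(x,\theta(\lambda)\delta(x,y)\bigr).
\end{equation}

\begin{defi}[Ahlfors regular conformal dimension]
A metric $\delta$ on $X$ is \emph{$p$-Ahlfors regular} if there are a Borel measure $\nu$ and $C>0$ with $C^{-1}r^p\le\nu(B_\delta(x,r))\le Cr^p$ whenever $\inf_{y\ne x}\delta(x,y)\le r\le\diam_\delta X$. The number $\ard(X,d)$ is the infimum of those $p>0$ for which $d$ is quasisymmetric to a $p$-Ahlfors regular metric.
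\end{defi}

This invariant goes back to Bourdon and Pajot \cite{BP} and Bonk and Kleiner \cite{BK}. Building on Keith and Laakso \cite{KL}, Carrasco Piaggio \cite{Car} identified it with a critical exponent of combinatorial modulus, as did Keith and Kleiner in unpublished work. Murugan \cite{Mur} generalized this theorem, and Esmayli, Schardine and Shanmugalingam \cite{ESS} gave a simplified account of it. Kigami \cite{Kig} proved a version for $p$-energies on partitions, and Sasaya \cite{Sas22} carried that version over to infinite graphs.

By a \emph{weighted graph} $(X,E,\mu)$ we mean an infinite, connected, locally finite graph with symmetric weights $\mu(x,y)>0$ on its edges. We regard $\mu(x)=\sum_y\mu(x,y)$ as a measure on $X$.

\begin{defi}[Spectral dimension]
Let $\Pi(x,y)=\mu(x,y)/\mu(x)$ and $\hk(k,x,y)=\Pi^k(x,y)/\mu(y)$. The \emph{spectral dimension} is
\[d_s=-2\lim_{k\to\infty}\frac{\log\hk(2k,x,x)}{\log k},\]
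provided that the limit exists. Neither its existence nor its value depends on $x$.
\end{defi}

\begin{defi}[Resistance]
The energy of $f:X\to\R$ is $\En(f)=\sum\mu(x,y)(f(x)-f(y))^2$, each edge being counted once. The \emph{resistance} between $x\neq y$ is $R(x,y)=\bigl(\inf\{\En(f)\mid f(x)=1,\ f(y)=0\}\bigr)^{-1}$.
\end{defi}
We use the same notions on finite graphs. Recall that $R$ is a metric, that it does not increase when the graph is enlarged, and that
\begin{equation}\label{basic}
(f(x)-f(y))^2\le R(x,y)\En(f),\qquad \En(f\wedge g),\ \En(f\vee g)\le\En(f)+\En(g).
\end{equation}

Sasaya \cite{Sas} obtained two main results. The first is that a certain mixture of the Vicsek set and the Sierpi\'nski carpet has $d_s<\ard<2$. It is stated in Theorem \ref{theex} below. The second reads as follows.

\begin{thm}[{cf.\ \cite[Theorem 1.7]{Sas}}]\label{theth}
Let $(X,E,\mu)$ be a weighted graph with graph distance $d$. Suppose that there are $\alpha,\beta,C>0$ such that
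\[C^{-1}d(x,y)^\alpha\le R(x,y)\le Cd(x,y)^\alpha,\qquad C^{-1}n^\beta\le\mu(B(x,n))\le Cn^\beta\]
for all $x,y\in X$ and all integers $n\ge1$. Then $d_s$ exists and
\[\ard(X,d)\le d_s=\frac{2\beta}{\alpha+\beta}<2.\]
\end{thm}
In \cite{Sas} it is also assumed that $\alpha+\beta>2$ and that adjacent edges have comparable weights. We need neither assumption.

Both proofs in \cite{Sas} rest on the critical exponent theorem of \cite{Kig,Sas22}, and so does the later extension to resistance forms \cite{Sas23}. They also use dyadic cubes, heat kernel estimates, and the resistance estimate and Harnack inequality for the carpet. We use none of these results.

Our main tool, Theorem \ref{crit}, is a form of the hard half of the critical exponent theorem, and the chief simplification lies in its proof. In \cite{Car,ESS} one chooses weights on a hyperbolic filling, corrects them so that neighbouring weights are comparable, arranges that mass is conserved, and bounds the lengths of paths from below. In \cite{Mur} a mass transfer in the manner of Vol'berg and Konyagin \cite{VK} is used. Here the weights solve a linear recursion given by Markov kernels with exponential tails. They conserve mass and are comparable at neighbouring points without any correction. The lower bound for the metric then comes from Lipschitz functions, obtained by repeatedly averaging an indicator function. To our knowledge this argument is new. Its antecedents, and those of the other steps, are named where they occur.

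The paper is organized as follows. Section \ref{secRes} defines the example and computes its spectral dimension. Section \ref{secCut} contains the construction of metrics. We apply it to the example in Section \ref{secARC} and to Theorem \ref{theth} in Section \ref{secSym}. Appendix \ref{app} concerns a misprint in \cite{Sas} and is not used in the proofs of the two theorems.

\subsection*{Notation}
\begin{itemize}
\item $a\vee b$ and $a\wedge b$ are the maximum and the minimum, and $[t]_0^1=(t\vee0)\wedge1$.
\item $f\lesssim g$ means $f\le Cg$ with $C$ independent of the points and scales involved, and $f\asymp g$ means $f\lesssim g\lesssim f$.
\item $\osc(f,A)=\sup_{x,y\in A}|f(x)-f(y)|$.
\item A set is \emph{$r$-separated} if its distinct points are at distance at least $r$.
\item A metric is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. A measure $\nu$ is \emph{doubling} if $\nu(B(x,2r))\lesssim\nu(B(x,r))$.
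\item A graph and its vertex set often share one symbol.
\end{itemize}

\section{Resistance and spectral dimension}\label{secRes}
In this section we define the example, state the result about it, and compute $d_s$. The Vicsek pattern and the carpet pattern are
\[I_0=\{0,2\}^2\cup\{(1,1)\},\qquad I_1=\{0,1,2\}^2\setminus\{(1,1)\}.\]
The Sierpi\'nski carpet is the nonempty compact set with $\SC=\bigcup_{a\in I_1}(\SC+a)/3$, equipped with the Euclidean metric. Let $G_0$ be the graph whose four edges join the centre of $[0,1]^2$ to its corners. Given $F:\{1,2,\dots\}\to\{0,1\}$, put
\[G_n=\bigcup_{a\in I_{F(n)}}\bigl(G_{n-1}+3^{n-1}a\bigr),\qquad G=\bigcup_{n\ge0}G_n.\]
All edges have weight $1$, and $d$ is the graph distance of $G$.

The graph $G$ is an edge-disjoint union of translates of $G_n$ by vectors in $3^n\Z^2$, which we call \emph{$n$-cells}. An $n$-cell is connected, contains the corners of its square, and has all the symmetries of that square. Two $n$-cells whose squares meet have a common corner.

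Let $m(n)=F(1)+\dots+F(n)$. A \emph{run} is a maximal interval on which $F$ is constant.

\begin{thm}[{cf.\ \cite[Theorem 2.1]{Sas}}]\label{theex}
Suppose that $F$ has infinitely many runs and that their lengths tend to infinity. Then
\begin{equation}\label{exarc}
1+\frac{\log2}{\log3}\le\ard(G,d)=\ard(\SC)<2.
\end{equation}
If moreover $m(n)/n\to0$, then
\[d_s(G)=\frac{2\log5}{\log3+\log5}<\ard(G,d).\]
\end{thm}

\begin{rem}
In \cite{Sas}, $F(n)=1$ exactly when $k^2(k-1)<n\le k^3$ for some $k$, and the computation of $d_s$ uses $m(n)/n\to0$. But that sequence has $m(k^3)=1^2+\dots+k^2$, so $m(n)/n\to1/3$. This appears to be a misprint: with $k(k^2-1)$ in place of $k^2(k-1)$, all hypotheses of Theorem \ref{theex} hold. For the sequence as printed, \eqref{exarc} still applies, and Appendix \ref{app} shows that $d_s$ exists and lies in $(1.23,1.42)$. So the value $2\log5/\log15=1.188\ldots$ is incorrect for that sequence, while $d_s<\ard(G,d)=\ard(\SC)<2$ holds for both.
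\end{rem}

The next proposition serves both main theorems. Statements of this kind are well known (cf.\ \cite{BCK,KuM}). Since only exponents are needed, the resolvent gives a quick proof.

\begin{prop}\label{spec}
Let $x_0$ be a vertex of a weighted graph and let $A,M>1$. Suppose that there are finite sets $U_n$ and functions $\phi_n$ with $\one_{\{x_0\}}\le\phi_n\le\one_{U_n}$ and
\[\mu(U_n)=M^{n+o(n)},\qquad\max_{x\in U_n}R(x_0,x)\le A^{n+o(n)},\qquad\En(\phi_n)\le A^{-n+o(n)}.\]
Then $d_s=2\log M/\log(AM)$.
\end{prop}
\begin{proof}
The operator $\Pi$ is a self-adjoint contraction of $\ell^2(\mu)$, and $\En(f)=\langle(I-\Pi)f,f\rangle$. The variational formula for $(I-\Pi+1/t)^{-1}$ gives
\[g(t):=\sum_{k\ge0}\frac{\hk(k,x_0,x_0)}{(1+1/t)^{k+1}}=\sup_{0\ne f\in\ell^2(\mu)}\frac{f(x_0)^2}{\En(f)+\|f\|^2/t}.\]
Let $t=(AM)^n$. The choice $f=\phi_n$ shows that $g(t)\ge A^{n+o(n)}$. For any $f$, comparison with a point of $U_n$ where $|f|$ is smallest gives
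\[f(x_0)^2\le2\En(f)\max_{x\in U_n}R(x_0,x)+2\|f\|^2/\mu(U_n),\]
so $g(t)\le A^{n+o(n)}$. As $g$ is increasing, $g(t)=t^{\gamma+o(1)}$ for $t\to\infty$, where $\gamma=\log A/\log(AM)\in(0,1)$.

The sequence $u_k=\hk(2k,x_0,x_0)$ is nonincreasing, and $0\le\hk(2k+1,x_0,x_0)\le u_k$. Therefore
\[ku_k\lesssim g(k)\qquad\text{and}\qquad g(t)\le2\sum_{j<k}u_j+tu_k.\]
The first inequality gives $u_k\le k^{\gamma-1+o(1)}$. For $\eta>0$ and $t=k^{1+\eta}$, the sum in the second is then $o(g(t))$, so $u_k\ge k^{(1+\eta)(\gamma-1)+o(1)}$. Letting $\eta\to0$ we get $d_s=2(1-\gamma)$.
\end{proof}

Let $R_n$ be the resistance in $G_n$ between opposite corners, so that $R_0=2$. The following crude bounds, close to \cite[Lemma 2.5]{Sas}, hold for every $F$ and are all that we need.

\begin{lem}\label{res}
\begin{enumerate}
\item The least energy of a function $\phi:G\to[0,1]$ with $\phi(0)=1$ and $\phi=0$ on $\{x_1+x_2\ge3^n\}$ is $2/R_n$.
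\item The resistance in $G_n$ between any two corners is at most $2R_n$.
\item $R_{n-1}\le R_n\le16R_{n-1}$, and $R_n=3R_{n-1}$ if $F(n)=0$.
\item $R(0,x)\le1+16nR_n$ for $n\ge1$ and $x\in G_n$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The function of least energy on $G_n$ with values $1$ at $0$ and $-1$ at $(3^n,3^n)$ has energy $4/R_n$. By uniqueness it is odd under reflection in the line $x_1+x_2=3^n$. No edge has its ends strictly on opposite sides of this line, and every edge of $G$ with an end below the line belongs to $G_n$. So the minimum in question is half of $4/R_n$.

2. Let $R_n'$ be the resistance in $G_n$ between adjacent corners. Reflection in the line $x_1=3^n/2$ gives in the same way a function $\psi:G_n\to[0,1]$ of energy $2/R_n'$ with $\psi(0)=1$ and $\psi=0$ on $\{x_1\ge3^n/2\}$. The function $\psi(x_1,x_2)\wedge\psi(x_2,x_1)$, extended by zero, competes in part 1. Hence $2/R_n\le4/R_n'$.

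3 and 4. Part 1 shows that $R_n$ is nondecreasing. If $F(n)=0$, the five $(n-1)$-cells of $G_n$ meet only at the corners of the central one, and the series law gives $R_n=3R_{n-1}$. Within a $(k+1)$-cell, any two corners of $k$-cells are linked by at most eight steps, each between two corners of a single $k$-cell. By part 2 their resistance is at most $16R_k$. This gives $R_{k+1}\le16R_k$. Passing from $x$ to corners of successively larger cells, it also gives $R(0,x)\le1+16\sum_{k<n}R_k$.
\end{proof}

\begin{prop}\label{theds}
If $m(n)/n\to\omega$ and $R_n^{1/n}\to A>1$, then $d_s(G)=2\log M/\log(AM)$ with $M=8^\omega5^{1-\omega}$. In particular, $d_s(G)=2\log5/\log15$ whenever $m(n)/n\to0$.
\end{prop}
\begin{proof}
We have $\mu(G_n)\asymp8^{m(n)}5^{n-m(n)}$. By parts 1 and 4 of Lemma \ref{res}, Proposition \ref{spec} applies with $U_n=G_n$. By part 3, $2\le R_n/3^{n-m(n)}\le2\cdot16^{m(n)}$, so $m(n)/n\to0$ implies $R_n^{1/n}\to3$.
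\end{proof}

\section{Metrics from cutoff functions}\label{secCut}
In this section we prove a general upper bound for $\ard$. The idea is to find a doubling measure $\nu$ for which $\nu(B(x,d(x,y)))^{1/p}$ is comparable to a metric, as in the work of David and Semmes \cite{DS} (see also \cite[Chapter 14]{Hei}). As in \cite{VK}, mass is passed from coarse nets to finer ones. We send it to the places where cutoff functions oscillate. For related uses of capacities and energies, see \cite{BM,KM}.

\begin{defi}[Cutoff and variation]
A metric space $(X,d)$ is \emph{admissible} if $X$ is infinite, $d$ is doubling and integer valued, and any two points are joined by a chain with steps of length $1$. A \emph{$(z,r)$-cutoff} is a function $\phi$ with $\one_{B(z,r)}\le\phi\le\one_{B(z,4r)}$. For $f:X\to\R$ we put
\[\Var_p(f,r)=\sup\Bigl\{\sum_{x\in N}\osc\bigl(f,B(x,10r)\bigr)^p\Bigm|N\subset X\text{ is $r$-separated}\Bigr\}.\]
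\end{defi}
In an admissible space balls are finite, and $d(x,\cdot)$ takes every nonnegative integer value.

\begin{thm}\label{crit}
Let $(X,d)$ be admissible and $p>0$. There is $\varepsilon>0$, depending only on $p$ and the doubling constant, with the following property. Let $r_0=1$ and $10\le r_{n+1}/r_n\le L$ for all $n\ge0$ and some $L<\infty$. Suppose that for all $n\ge1$ and $z\in X$ there is a $(z,r_{n+1})$-cutoff $\phi_{n,z}$ with
\[\Var_p(\phi_{n,z},r_n)\le\varepsilon.\]
Then $d$ is quasisymmetric to a $p$-Ahlfors regular metric.
\end{thm}

In the rest of this section, $C$ denotes constants that depend only on $p$ and the doubling constant. The constants in $\lesssim$ and $\asymp$ may also depend on $L$.

Let $N_n$ be a maximal $r_n$-separated set. Then $N_0=X$, every ball of radius $r_n$ meets $N_n$, and doubling gives
\begin{equation}\label{sum}
\sum_{y\in N_n}e^{-d(x,y)/(2r_n)}\le C\qquad(x\in X).
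\end{equation}
Put $\phi_{0,z}=\one_{B(z,r_1)}$ and $a_{n,z}(y)=\osc(\phi_{n,z},B(y,10r_n))^p$. The function $a_{n,z}$ vanishes off $B(z,5r_{n+1})$. It does not vanish identically on $N_n$, because $\phi_{n,z}$ differs at some two points at distance $1$. For $z\in N_{n+1}$ and $x\in X$ define
\[P_n(z,x)=\frac1{Z_{n,z}}\sum_{y\in N_n}a_{n,z}(y)\,e^{-d(x,y)/r_n},\]
where $Z_{n,z}$ is chosen so that $\sum_{x\in N_n}P_n(z,x)=1$. By \eqref{sum}, $Z_{n,z}$ lies between $\sum_{y\in N_n}a_{n,z}(y)$ and $C$ times this sum. Consequently
\begin{gather}
P_n(z,x)\le e^{d(x,y)/r_n}P_n(z,y)\qquad(x,y\in X),\label{P1}\\
C^{-1}e^{-5r_{n+1}/r_n}\le e^{d(x,z)/r_n}P_n(z,x)\le e^{5r_{n+1}/r_n}\qquad(x\in X),\label{P2}\\
a_{n,z}(x)\le C\varepsilon P_n(z,x)\qquad(x\in N_n,\ n\ge1).\label{P3}
\end{gather}

\begin{lem}\label{weights}
There are functions $w_n:X\to(0,\infty)$, $n\ge0$, such that
\begin{gather}
w_n(x)=\sum_{z\in N_{n+1}}w_{n+1}(z)P_n(z,x),\label{rec}\\
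w_n(x)\le e^{d(x,y)/r_n}w_n(y),\qquad w_n(x)\asymp w_{n+1}(x).\label{har}
\end{gather}
\end{lem}
\begin{proof}
Fix $J$, let $w_J$ be a positive constant, and define $w_{J-1},\dots,w_0$ by \eqref{rec}. Suppose that the first inequality of \eqref{har} holds at level $n+1$. By \eqref{P2},
\begin{equation}\label{dom}
w_{n+1}(z)P_n(z,x)\le e^{5L}w_{n+1}(x)e^{-d(x,z)/r_{n+1}},
\end{equation}
and the left side is $\gtrsim w_{n+1}(x)$ if $d(x,z)<r_{n+1}$. With \eqref{sum} this gives $w_n\asymp w_{n+1}$. The first inequality at level $n$ follows from \eqref{P1}.

Now choose the constant so that $w_0(x_0)=1$ at a fixed point $x_0$. By \eqref{har}, each $w_n(x)$ stays in a compact subset of $(0,\infty)$ as $J\to\infty$. Take pointwise limits along a diagonal subsequence. Equation \eqref{rec} passes to the limit by \eqref{dom} and dominated convergence.
\end{proof}

\begin{lem}\label{measure}
The measure $\nu(A)=\sum_{x\in A}w_0(x)$ satisfies $\nu(B(x,r_n))\asymp w_n(x)$. In particular, $\nu$ is doubling.
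\end{lem}
\begin{proof}
Let $Y_n=z\in N_n,\ Y_{n-1}\in N_{n-1},\dots,Y_0\in N_0$ be the Markov chain with kernels $P_{n-1},\dots,P_0$. By \eqref{rec},
\[\nu(A)=\sum_{z\in N_n}w_n(z)\,\mathbb P_z(Y_0\in A).\]
By \eqref{sum} and \eqref{P2}, $\mathbb E[e^{d(Y_{k+1},Y_k)/(2r_k)}\mid Y_{k+1}]\le e^{Cr_{k+1}/r_k}$ for $k<n$. Jensen's inequality for the power $4r_k/r_n<1$ turns this into
\[\mathbb E\bigl[e^{2d(Y_{k+1},Y_k)/r_n}\bigm|Y_{k+1}\bigr]\le e^{4Cr_{k+1}/r_n}.\]
Since $r_1+\dots+r_n\le2r_n$, we obtain $\mathbb E_z[e^{2d(z,Y_0)/r_n}]\le K:=e^{8C}$. Markov's inequality, \eqref{har} and \eqref{sum} now give
\[\nu(B(x,r_n))\le\sum_{z\in N_n}w_n(x)e^{d(x,z)/r_n}\cdot Ke^{2-2d(x,z)/r_n}\lesssim w_n(x).\]
Markov's inequality also gives $\mathbb P_z(d(z,Y_0)\ge Kr_n)\le Ke^{-2K}\le1/2$. Using one point $z\in N_n\cap B(x,r_n)$, we get $\nu(B(x,(K+1)r_n))\ge w_n(x)/(2e)$. Fix $j$ with $10^j\ge K+1$. Then $\nu(B(x,r_n))\gtrsim w_{(n-j)\vee0}(x)\asymp w_n(x)$, where for $n<j$ we use $\nu(\{x\})=w_0(x)$.
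\end{proof}

Call $f:X\to\R$ \emph{$n$-good} if $\osc(f,B(x,10r_n))^p\le w_n(x)$ for all $x\in N_n$. Define
\[T_nf=\sum_{z\in N_{n+1}}f(z)\phi_{n,z}\Big/\sum_{z\in N_{n+1}}\phi_{n,z}.\]
The denominator is at least $1$, and $T_nf(u)$ is an average of values of $f$ on $B(u,4r_{n+1})$. Such interpolation is a familiar way to compare energies at two scales (see for example \cite{KZ}). We use it pointwise. The next lemma is the only place where $\varepsilon$ has to be small.

\begin{lem}\label{good}
If $\varepsilon$ is small enough, depending only on $p$ and the doubling constant, then $T_n$ maps $(n+1)$-good functions to $n$-good functions for every $n\ge1$.
\end{lem}
\begin{proof}
Let $f$ be $(n+1)$-good, $g=T_nf$, $x\in N_n$ and $u,v\in B(x,10r_n)$. By the definition of $g$,
\[(g(u)-g(v))\sum_z\phi_{n,z}(u)=\sum_z\bigl(\phi_{n,z}(u)-\phi_{n,z}(v)\bigr)\bigl(f(z)-g(v)\bigr).\]
Pick $x'\in N_{n+1}\cap B(x,r_{n+1})$. Every $z\in N_{n+1}$ with $\phi_{n,z}(u)+\phi_{n,z}(v)>0$ lies in $B(x',6r_{n+1})$. So there are at most $C$ such $z$, and each satisfies $|f(z)-g(v)|^p\le w_{n+1}(x')\le e^6w_{n+1}(z)$. By \eqref{P3} and \eqref{rec},
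\[|g(u)-g(v)|^p\le C\sum_{z\in N_{n+1}}a_{n,z}(x)w_{n+1}(z)\le C\varepsilon\,w_n(x).\]
It suffices to take $\varepsilon=1/C$ with this last constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $q(x,y)=\nu(B(x,d(x,y)))^{1/p}$. By Lemma \ref{measure}, $q(x,y)\asymp q(y,x)$, and $q(x,y)^p\asymp w_k(x)$ when $r_{k-1}\le d(x,y)<r_k$. Define
\[\delta(x,y)=\sup\bigl\{|f(x)-f(y)|\bigm||f(u)-f(v)|\le q(u,v)\text{ for all }u,v\in X\bigr\}.\]
This is a pseudometric with $\delta\le q$.

\emph{Step 1: $\delta\gtrsim q$.} Let $D=d(x,y)>0$ and let $n\ge1$ be the least index with $D<10r_{n+1}$. By \eqref{har}, the function
\[f_n=\bigl(e^{-6L}w_n(x)\bigr)^{1/p}\,\one_{B(x,D/2)}\]
is $n$-good. By Lemma \ref{good}, $f_k=T_kf_{k+1}$ is $k$-good for $k=n-1,\dots,1$. For $k\le n$ the value $f_1(u)$ is an average of values of $f_k$ on $B(u,5r_k)$, because $4(r_2+\dots+r_k)<5r_k$. Since either $n=1$ or $5r_n\le D/2$, we have $f_1(x)=f_n(x)$ and $f_1=0$ off $B(x,D)$.

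We claim that $|f_1(u)-f_1(v)|\lesssim q(u,v)$. Let $r_{k-1}\le d(u,v)<r_k$. If $k\le n$, pick $u'\in N_k\cap B(u,r_k)$. Then
\[|f_1(u)-f_1(v)|^p\le\osc(f_k,B(u',7r_k))^p\le w_k(u')\lesssim q(u,v)^p.\]
If $k>n$, we may assume that $u\in B(x,D)$. Then
\[|f_1(u)-f_1(v)|^p\le w_n(x)\lesssim w_n(u)\lesssim q(u,v)^p.\]
This proves the claim. Hence $\delta(x,y)\gtrsim f_1(x)-f_1(y)\asymp w_n(x)^{1/p}\gtrsim q(x,y)$, and $\delta$ is a metric comparable to $q$.

\emph{Step 2: quasisymmetry.} For an integer $s\ge1$ choose $y$ with $d(x,y)=2s$. Then $B(y,s)\subset B(x,3s)\setminus B(x,s)$, so doubling gives $\nu(B(x,3s))\ge(1+c)\nu(B(x,s))$ with a fixed $c>0$. Iterating this and the doubling inequality, we find $a,b>0$ such that
\[\nu(B(x,s))/\nu(B(x,t))\lesssim(s/t)^a\vee(s/t)^b\]
for all integers $s,t\ge1$. As $\delta\asymp q$, this shows that $d\qs\delta$.

\emph{Step 3: Ahlfors regularity.} For $t>0$ we have $\{y\mid q(x,y)^p<t\}=B(x,s)$, where $s\ge1$ is the least integer with $\nu(B(x,s))\ge t$. By minimality and doubling, $t\le\nu(B(x,s))\lesssim t\vee\nu(\{x\})$. If $r\ge\inf_{y\ne x}\delta(x,y)$, then $\nu(\{x\})\lesssim r^p$. Since $\delta\asymp q$, we conclude that $\nu(B_\delta(x,r))\asymp r^p$.
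\end{proof}

\section{Conformal dimension of the example}\label{secARC}
In this section we prove Theorem \ref{theex}, and we assume its hypothesis on the runs of $F$. On $\R^2$ we use the metric $d_\infty(x,y)=2\|x-y\|_\infty$, normalized so that $(G,d_\infty)$ is admissible. Put $\tau_n(t)=\dist(t,2\cdot3^n\Z)$. The folding map $x\mapsto(\tau_n(x_1),\tau_n(x_2))$ sends every $n$-cell isomorphically onto $G_n$. The first lemma is a reflection argument, as is \cite[Lemma 4.2]{Sas}.

\begin{lem}\label{dn}
$d\qs d_\infty$ on $G$.
\end{lem}
\begin{proof}
In $G_n$, let $b_n$ be the graph distance between opposite sides and $e_n$ that between adjacent corners. Each coordinate changes by $\pm1/2$ along an edge. By folding, a path in $G$ that crosses a strip $3^na\le x_i\le3^n(a+1)$, $a\in\Z$, has length at least $b_n$. Hence $b_{n+1}\ge3b_n$. Following sides of $n$-cells, we see that $e_{n+1}\le5e_n$, and that $e_{n+1}\le3e_n$ if $F(n+1)=1$.

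We claim that $e_n\le5b_n$. We have $e_0=b_0=2$, and $e_{n+1}/b_{n+1}\le e_n/b_n$ if $F(n+1)=1$. If $F(n+1)=0$, every crossing of $G_{n+1}$ contains a path in the central $n$-cell between two distinct corners. If these are opposite, we make them adjacent by reflecting the part of the path after its first visit to the horizontal midline. So $b_{n+1}\ge e_n\ge e_{n+1}/5$, and the claim follows. As $b_{n+1}\le e_{n+1}$, we get
\begin{equation}\label{bn}
3\le b_{n+1}/b_n\le25.
\end{equation}
The chains in the proof of Lemma \ref{res} now show that $G_n$ has graph diameter $\lesssim\sum_{k\le n}e_k\lesssim b_n$.

Let $x,y\in G$ and $3^{n-1}\le\|x-y\|_\infty<3^n$ with $n\ge0$. Then $x$ and $y$ lie in $n$-cells with a common corner, so $d(x,y)\lesssim b_n$. If $n\ge2$, every path from $x$ to $y$ crosses a strip as above of width $3^{n-2}$. Thus $d(x,y)\asymp b_n$ in all cases, and \eqref{bn} gives the lemma.
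\end{proof}

Let $H_{i,k}$ be the graph $G_k$ for the constant sequence $F\equiv i$. Put
\[\sigma_{i,k}(p)=\min_u\sum_{W}\osc(u,W\cap\Z^2)^p,\]
where $W$ ranges over the $0$-cells of $H_{i,k}$, and $u:H_{i,k}\cap\Z^2\to[0,1]$ equals $0$ on the left side and $1$ on the right side. For $i=1$, the next lemma combines the easy half of the critical exponent theorem \cite{Car} with the known lower bound for $\ard(\SC)$ (see \cite{MT}).

\begin{lem}\label{small}
If $p>\ard(\SC)$, then $p>1+\log2/\log3$, and $\sigma_{i,k}(p)\to0$ as $k\to\infty$ for $i=0,1$.
\end{lem}
\begin{proof}
Let $\delta\qs d_\infty$ be a $Q$-Ahlfors regular metric on $\SC$ with $Q<p$ and measure $\nu$. Let $S$ be one of the $8^k$ squares of side $3^{-k}$ in the construction of $\SC$. Let $x$ be a corner of its middle ninth, and choose $y\in\SC\cap S$ with $2\delta(x,y)\ge\diam_\delta(\SC\cap S)$. By \eqref{balls} with $\lambda=1/3$, we have $\diam_\delta(\SC\cap S)^Q\lesssim\nu(\SC\cap\operatorname{int}S)$. Hence
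\[\sum_S\diam_\delta(\SC\cap S)^p\lesssim\nu(\SC)\max_S\diam_\delta(\SC\cap S)^{p-Q}\longrightarrow0.\]
Fix a $\delta$-Lipschitz function $f:\SC\to[0,1]$ equal to $0$ on the left side and $1$ on the right side. Testing with $u(x)=f(3^{-k}x)$ shows that $\sigma_{1,k}(p)\to0$.

The graph $H_{1,k}$ has $2^k$ complete rows of $3^k$ cells, and along each row the oscillations of $u$ add up to at least $1$. So $\sigma_{1,k}(p)\ge2^k(1\wedge3^{k(1-p)})$, which forces $p>1+\log2/\log3$.

Finally, $H_{0,k}$ is a tree containing both diagonals of its square. Let $v(x)$ be the first coordinate of the vertex on the diagonals that is nearest to $x$ in the tree. For $k\ge1$, the function $u=[3^{1-k}v-1]_0^1$ has the required boundary values. It is constant on all $0$-cells except the at most $2\cdot3^k$ centred on the diagonals, where it oscillates by at most $3^{1-k}$. Since $p>1$, we get $\sigma_{0,k}(p)\to0$.
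\end{proof}

For the upper bound we choose the scales $r_n$ inside the runs. In this way the two patterns never have to be treated together.

\begin{prop}\label{upper}
$\ard(G,d_\infty)\le\ard(\SC)$.
\end{prop}
\begin{proof}
Let $p>\ard(\SC)$. Suppose that $F\equiv i$ on $(l,n]$, and let $u$ attain $\sigma=\sigma_{i,n-l}(p)$. The squares of the $l$-cells of $G_n$ are those of the $0$-cells of $H_{i,n-l}$, dilated by $3^l$. For $x\in G_n$, let $\tilde u(x)$ be the value of $u$ at the point obtained by rounding the coordinates of $3^{-l}x$ to nearest integers. Then $\tilde u$ is $0$ on the left side and $1$ on the right side, and $\sum_W\osc(\tilde u,W)^p\le\sigma$, the sum being over the $l$-cells of $G_n$.

Define $h:G\to\R^2$ on the $n$-cell $G_n+3^n(a,b)$ by
\[h(x)=\bigl(a+\tilde u(x_1-3^na,\tau_n(x_2)),\ b+\tilde u(x_2-3^nb,\tau_n(x_1))\bigr).\]
By the boundary values of $\tilde u$, these formulas agree where cells meet. Also $\|h(x)-3^{-n}x\|_\infty\le1$. Hence, for $z\in G$,
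\[\phi(x)=\bigl[\,3-\|h(x)-3^{-n}z\|_\infty\bigr]_0^1\]
is a $(z,2\cdot3^n)$-cutoff for $d_\infty$. Its support meets a bounded number of $n$-cells. So $\sum_W\osc(\phi,W)^p\lesssim\sigma$, the sum now being over all $l$-cells of $G$.

Any two points of $B_{d_\infty}(x,20\cdot3^l)$ lie in $(l+3)$-cells with a common corner. They are therefore joined by a chain of at most $2\cdot8^3$ intersecting $l$-cells, all at distance $\lesssim3^l$ from $x$. When $x$ ranges over a $2\cdot3^l$-separated set, each $l$-cell is used a bounded number of times. Thus
\[\Var_p(\phi,2\cdot3^l)\le C_p\,\sigma_{i,n-l}(p),\]
where $C_p$ depends only on $p$.

Let $\varepsilon$ be as in Theorem \ref{crit}. By Lemma \ref{small} there is $k\ge3$ with $C_p\sigma_{i,j}(p)\le\varepsilon$ for all $j\ge k$ and $i=0,1$. Choose an endpoint $l_1\ge2$ of a run beyond which all runs have length at least $k$. Cut these runs into consecutive intervals $(l_j,l_{j+1}]$, $j\ge1$, of lengths between $k$ and $2k$. Theorem \ref{crit} with $r_0=1$ and $r_j=2\cdot3^{l_j}$ gives $\ard(G,d_\infty)\le p$.
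\end{proof}

The reverse inequality holds because $\SC$ is a limit of rescaled pieces of $G$. This is the usual weak tangent argument (cf.\ \cite{KL,MT}), which we give in full.

\begin{prop}\label{lower}
$\ard(G,d_\infty)\ge\ard(\SC)$.
\end{prop}
\begin{proof}
Let $\delta$ be a $Q$-Ahlfors regular metric on $G$ with measure $\nu$, and suppose that $d_\infty\qs\delta$ with distortion $\theta$. In this proof, balls without a subscript refer to $d_\infty$. The bound $\nu(B_\delta(x,r))\gtrsim r^Q$ holds for all $r>0$, since the ball is $\{x\}$ for $r\le\inf_{y\ne x}\delta(x,y)$. So \eqref{balls} gives, for each fixed $\lambda>0$,
\begin{equation}\label{reg}
\nu\bigl(B(x,\lambda d_\infty(x,y))\bigr)\asymp\delta(x,y)^Q\qquad(x\ne y).
\end{equation}
In particular $\nu$ is doubling for $d_\infty$.

For $x\in G_n$ and $0<r\le2\cdot3^n$, the set $G_n\cap B(x,r)$ contains a ball of $G$ of radius $r/9$. If $r\le6$, take $\{x\}$. If $2\cdot3^k<r\le2\cdot3^{k+1}$ with $k\ge1$, take a $k$-cell of $G_n$ containing $x$, and centre the ball at a corner of its middle ninth. By doubling, \eqref{reg} therefore holds for $x,y\in G_n$ and the restriction $\nu|_{G_n}$, uniformly in $n$.

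Let $n\to\infty$ along the right endpoints of the runs of ones. Then $X_n=3^{-n}G_n$ tends to $\SC$ in the Hausdorff distance. Put $D_n=\diam_\delta G_n$, and transport $\delta/D_n$ and $\nu|_{G_n}/D_n^Q$ to a metric $\delta_n$ and a measure $\nu_n$ on $X_n$. The measures $\nu_n$ have bounded mass. For $x\ne y$ in $X_n$, comparing $y$ with points farthest from $x$ in the two metrics gives
\[\frac1{2\theta(2/d_\infty(x,y))}\le\delta_n(x,y)\le\theta(d_\infty(x,y)).\]
By the Arzel\`a--Ascoli argument, along a subsequence there is a metric $\delta_*$ on $\SC$ such that $\delta_n(x_n,y_n)\to\delta_*(x,y)$ whenever $x_n,y_n\in X_n$ tend to $x,y$. We may also assume that $\nu_n$ converges weakly to a finite measure $\nu_*$ on $\SC$. Then $d_\infty\qs\delta_*$ with distortion $\theta$. Using \eqref{reg} for $(\delta_n,\nu_n)$ with $\lambda/2$ and $2\lambda$, we obtain \eqref{reg} for $(\delta_*,\nu_*)$.

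Since $\SC$ is connected, for $x\in\SC$ and $0<r\le\frac12\diam_{\delta_*}\SC$ there is $y$ with $\delta_*(x,y)=r$. By \eqref{balls}, $B_{\delta_*}(x,r)$ lies between the balls $B(x,\lambda^{\pm1}d_\infty(x,y))$, where $\lambda=\theta^{-1}(1)$. So its measure is $\asymp r^Q$, and $\delta_*$ is $Q$-Ahlfors regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theex}]
Lemma \ref{dn} and Propositions \ref{upper} and \ref{lower} give $\ard(G,d)=\ard(\SC)$. By Lemma \ref{small} this number is at least $1+\log2/\log3>1.6$. It is less than $2$ because $\SC$ is $(\log8/\log3)$-Ahlfors regular. If $m(n)/n\to0$, then $d_s(G)=2\log5/\log15<1.2$ by Proposition \ref{theds}.
\end{proof}

\section{Graphs with power law scaling}\label{secSym}
In this section we prove Theorem \ref{theth}, and we assume its hypotheses. By volume comparison, an $r$-separated subset of a ball of radius $s\ge r\ge1$ has $\lesssim(s/r)^\beta$ points. In particular $(X,d)$ is admissible. The next two lemmas are standard in the strongly recurrent setting (cf.\ \cite[Section 2]{BCK}). Both follow quickly from \eqref{basic}.

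\begin{lem}\label{cut}
For every $z\in X$ and every integer $s\ge1$ there is a $(z,s)$-cutoff $\phi$ with $\En(\phi)\lesssim s^{-\alpha}$.
\end{lem}
\begin{proof}
For $d(x,y)\ge s$ choose $h_{x,y}$ with values $2$ at $x$ and $-1$ at $y$ and with energy $\lesssim s^{-\alpha}$. By \eqref{basic} there is a constant $\eta>0$ such that $h_{x,y}\ge1$ on $B(x,\eta s)$ and $h_{x,y}\le0$ on $B(y,\eta s)$. Cover $B(z,s)$ and the sphere $\Sigma=\{y\mid d(z,y)=2s\}$ by a bounded number of balls of radius $\eta s$, with centres $x_i\in B(z,s)$ and $y_j\in\Sigma$ respectively. Then $h=[\max_i\min_jh_{x_i,y_j}]_0^1$ is $1$ on $B(z,s)$ and $0$ on $\Sigma$, and $\En(h)\lesssim s^{-\alpha}$. Every edge leaving $B(z,2s)$ ends in $\Sigma$, so $\phi=h\one_{B(z,2s)}$ has $\En(\phi)\le\En(h)$.
\end{proof}

\begin{lem}\label{local}
$\Var_2(f,r)\lesssim r^\alpha\En(f)$ for every $f:X\to\R$ and every integer $r\ge1$.
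\end{lem}
\begin{proof}
Let $K\ge10$ be an integer, and let $\En_x$ be the energy of the edges inside $B(x,5Kr)$. For fixed $K$, these balls have bounded overlap when $x$ ranges over an $r$-separated set. So it suffices to show that $(f(u)-f(v))^2\lesssim r^\alpha\En_x(f)$ for $u,v\in B(x,10r)$.

After an affine change and a truncation we may assume that $f(u)=1$, $f(v)=0$ and $0\le f\le1$. Let $\phi$ be the $(x,Kr)$-cutoff from Lemma \ref{cut}. Then $f\wedge\phi$ is $1$ at $u$, is $0$ at $v$, and vanishes off $B(x,4Kr)$. Hence
\[cr^{-\alpha}\le R(u,v)^{-1}\le\En(f\wedge\phi)\le\En_x(f)+C(Kr)^{-\alpha},\]
with $c,C>0$ independent of $K$. Choose $K$ so that $CK^{-\alpha}\le c/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theth}]
Apply Proposition \ref{spec} to $U_n=B(x_0,4\cdot2^n)$ and the $(x_0,2^n)$-cutoffs from Lemma \ref{cut}, with $A=2^\alpha$ and $M=2^\beta$. This gives $d_s=2\beta/(\alpha+\beta)<2$.

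Let $d_s<p<2$, let $L\ge10$ be an integer, and put $r_n=L^n$. By Lemma \ref{local}, the $(z,r_{n+1})$-cutoff $\phi$ from Lemma \ref{cut} has $\Var_2(\phi,r_n)\lesssim L^{-\alpha}$. In each sum defining this variation only points of $B(z,5r_{n+1})$ contribute, so there are $\lesssim L^\beta$ nonzero terms. By H\"older's inequality,
\[\Var_p(\phi,r_n)\lesssim L^{\beta(1-p/2)}L^{-\alpha p/2}=L^{-(\alpha+\beta)(p-d_s)/2},\]
with a constant independent of $L$, $n$ and $z$. For large $L$, Theorem \ref{crit} gives $\ard(X,d)\le p$. Now let $p\downarrow d_s$.
\end{proof}

\appendix
\section{Spectral dimension for the printed sequence}\label{app}
Here we justify the remark after Theorem \ref{theex}. The argument is a weak form of \cite[Theorem 2.2]{Sas}, whose method goes back to Barlow and Bass \cite{BB}. Let $R_k^{\SC}$ be the resistance between opposite corners of $H_{1,k}$.

\begin{prop}
The limit $\rho=\lim_k(R_k^{\SC})^{1/k}$ exists and lies in $[1,3]$. If $F(n)=1$ exactly when $k^2(k-1)<n\le k^3$ for some $k$, then
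\[d_s(G)=\frac{2\log200}{\log(1800\rho)}\in(1.23,1.42).\]
\end{prop}
\begin{proof}
Let $\kappa_k$ be the minimum of $\sum_W\osc(u,W\cap\Z^2)^2$, summed over the $0$-cells of $H_{1,k}$, among functions $u$ with values $0$ and $1$ at two opposite corners. Each $0$-cell is a star with four edges, so $\kappa_k\asymp1/R_k^{\SC}$.

Consider any $F$ that equals $1$ on $(l,l+k]$. By Lemma \ref{res}.2, a function with oscillation $t$ on the corners of an $l$-cell has energy at least $t^2/(2R_l)$ on that cell. Hence $R_{l+k}\lesssim R_lR_k^{\SC}$. Taking $F\equiv1$ and using Fekete's lemma, we see that $\rho$ exists. A path along two sides shows that $R_k^{\SC}\le4\cdot3^k$, and $R_k^{\SC}\ge2$ by Lemma \ref{res}.3. So $1\le\rho\le3$.

Suppose in addition that $F(l)=0$. Given values $c_1,\dots,c_4$ with oscillation $t$ at the corners of an $l$-cell, extend them as constants to the four outer $(l-1)$-cells. On the central one use $c_1+\sum_j(c_j-c_1)\psi_j$, where $\psi_j$ is the copy of the minimizer in Lemma \ref{res}.1 that is $1$ at the $j$th corner and $0$ at the others. The extension has energy $\lesssim t^2/R_{l-1}=3t^2/R_l$, and the extensions to neighbouring $l$-cells agree where the cells meet. Hence $R_{l+k}\asymp R_lR_k^{\SC}$.

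For the given $F$, only $o(n)$ runs meet $[1,n]$. Apply the last estimate to each run of ones after the first, and Lemma \ref{res}.3 to the zeros. This gives
\[\log R_n=m(n)\log\rho+(n-m(n))\log3+o(n).\]
Since $m(n)/n\to1/3$, Proposition \ref{theds} applies with $A^3=9\rho$ and $M^3=200$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} M. T. Barlow and R. F. Bass, On the resistance of the Sierpi\'nski carpet, Proc. Roy. Soc. London Ser. A 431 (1990), 345--360.
\bibitem{BCK} M. T. Barlow, T. Coulhon and T. Kumagai, Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs, Comm. Pure Appl. Math. 58 (2005), 1642--1677.
\bibitem{BM} M. T. Barlow and M. Murugan, Stability of the elliptic Harnack inequality, Ann. of Math. (2) 187 (2018), 777--823.
\bibitem{BK} M. Bonk and B. Kleiner, Conformal dimension and Gromov hyperbolic groups with 2-sphere boundary, Geom. Topol. 9 (2005), 219--246.
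\bibitem{BP} M. Bourdon and H. Pajot, Cohomologie $\ell_p$ et espaces de Besov, J. Reine Angew. Math. 558 (2003), 85--108.
\bibitem{Car} M. Carrasco Piaggio, On the conformal gauge of a compact metric space, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 495--548.
\bibitem{DS} G. David and S. Semmes, Strong $A_\infty$ weights, Sobolev inequalities and quasiconformal mappings, in: Analysis and partial differential equations, Dekker, New York, 1990, 101--111.
\bibitem{ESS} B. Esmayli, R. Schardine and N. Shanmugalingam, On Carrasco Piaggio's theorem connecting combinatorial modulus and Ahlfors regular conformal dimension, Anal. Math. 51 (2025); arXiv:2412.05549.
\bibitem{Hei} J. Heinonen, Lectures on analysis on metric spaces, Springer, New York, 2001.
\bibitem{KM} N. Kajino and M. Murugan, On the conformal walk dimension: quasisymmetric uniformization for symmetric diffusions, Invent. Math. 231 (2023), 263--405.
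\bibitem{KL} S. Keith and T. Laakso, Conformal Assouad dimension and modulus, Geom. Funct. Anal. 14 (2004), 1278--1321.
\bibitem{Kig} J. Kigami, Geometry and analysis of metric spaces via weighted partitions, Lecture Notes in Math. 2265, Springer, Cham, 2020.
\bibitem{KuM} T. Kumagai and J. Misumi, Heat kernel estimates for strongly recurrent random walk on random media, J. Theoret. Probab. 21 (2008), 910--935.
\bibitem{KZ} S. Kusuoka and X. Y. Zhou, Dirichlet forms on fractals: Poincar\'e constant and resistance, Probab. Theory Related Fields 93 (1992), 169--196.
\bibitem{MT} J. M. Mackay and J. T. Tyson, Conformal dimension: theory and application, Univ. Lecture Ser. 54, Amer. Math. Soc., Providence, RI, 2010.
\bibitem{Mur} M. Murugan, Conformal Assouad dimension as the critical exponent for combinatorial modulus, Ann. Fenn. Math. 48 (2023); arXiv:2209.01187.
\bibitem{Sas} K. Sasaya, Some relation between spectral dimension and Ahlfors regular conformal dimension on infinite graphs, arXiv:2109.00851.
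\bibitem{Sas22} K. Sasaya, Ahlfors regular conformal dimension of metrics on infinite graphs and spectral dimension of the associated random walks, J. Fractal Geom. 9 (2022), 89--128.
\bibitem{Sas23} K. Sasaya, Some inequalities between Ahlfors regular conformal dimension and spectral dimensions for resistance forms, arXiv:2211.11473.
\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, Quasisymmetric embeddings of metric spaces, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 97--114.
\bibitem{VK} A. L. Vol'berg and S. V. Konyagin, On measures with the doubling condition, Math. USSR-Izv. 30 (1988), 629--638.
\end{thebibliography}

\end{document}
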